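\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\arith}{\langle \R,\Z,+,\leq\rangle}
\newcommand{\fsgd}{F_\sigma\cap G_\delta}
\DeclareMathOperator{\sgn}{sgn}

\title{An Elementary Proof that Weak Automata Suffice for Linear
Arithmetic with Integer and Real Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boigelot, Jodogne and Wolper proved that every deterministic B\"uchi
automaton representing a set definable in linear arithmetic over the
reals and integers is inherently weak. Their decision procedure for
this theory rests on that result. This paper derives it directly from
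the definitions, in two short steps. Membership in a definable set is
constant near the origin of any open ray. An automaton that is not
inherently weak, however, yields a ray on which accepted and rejected
points both accumulate at the origin. The proof uses neither the Borel
hierarchy, nor a quantifier elimination theorem, nor any result on
$\omega$-regular languages.
\end{abstract}

\section{Introduction}

Since the work of B\"uchi~\cite{Buc60}, additive arithmetic has been
decided by writing numbers in a fixed base and translating formulas
into finite automata. When real variables are allowed beside integer
ones, the words become infinite~\cite{BBR97,BRW98}, and alternating
quantifiers seem to call for the complementation of general B\"uchi
automata. Boigelot, Jodogne and Wolper showed that this can be avoided.
Their main theorem~\cite[Theorem~6.2]{BJW} states that a deterministic
automaton representing a set definable in $\arith$ is always
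\emph{inherently weak}: no reachable strongly connected component mixes
accepting and rejecting cycles. A variant of the subset construction
is then enough for handling every quantifier.

Their proof is topological and has three stages. First, formulas are
rewritten so as to separate integer from fractional parts, and
quantifier elimination over the reals places the definable sets in the
Borel class $\fsgd$. Next, this property is carried over from vectors
to their encodings. Finally, the characterization of the
$\omega$-regular languages in $\fsgd$~\cite{Lan69,SW74} provides some
weak deterministic automaton for the set, and an argument on
oscillating sequences of words extends the conclusion to all the
deterministic ones.

The other approaches that we know of start from a complete description
of the definable sets. As noted in~\cite{BJW}, one can use quantifier
elimination for the mixed theory~\cite{Wei99,Mil01}. One can also use
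the decomposition of definable sets into Presburger and polyhedral
parts~\cite{BFL08}, which Finkel and Leroux~\cite{FL26} have recently
derived from the Ginsburg--Spanier theorem and Fourier--Motzkin
elimination. Once such a description is established, it still has to be
turned into a weak automaton, and one still has to pass from that
automaton to an arbitrary one.

The point of this paper is that much less is needed. Suppose that a
word $p$ leads to a state carrying an accepting cycle $u$ and a
rejecting cycle $v$, which can be taken of equal length. The words
$pu^kv^\omega$ are then rejected and the words $pu^kvu^\omega$ are
accepted. Whatever the dimension, the vectors that they encode
\emph{all lie on one ray}, and tend to its origin. It is thus enough
to know that a definable set cannot oscillate near the origin of a ray.
This follows from one short induction on formulas, in which the integer
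variables need no separate treatment.

The ingredients have precedents. Combining two cycles of one component
goes back to Landweber~\cite{Lan69} and is also done in~\cite{BJW}.
That repeating a cycle acts on vectors as a homothety is exploited by
Boigelot, Brusten, Bruy\`ere and Leroux~\cite{BBL09,BBB10} for going in
the opposite direction, from automata to formulas, and the link between
components and cones underlies~\cite{BBD10}. The property of rays is
itself known: B\`es and Choffrut~\cite[Section~4]{BC21} deduce from the
decomposition mentioned above that definable sets are locally finite
unions of cones. Our proof of it is a back-and-forth argument in the
manner of Ferrante and Rackoff~\cite{FR79}, built on the pairwise
comparison of bounds familiar from Fourier--Motzkin elimination.
Klaedtke~\cite{Kla08} and Eisinger~\cite{Eis08} have used such
arguments to bound the size of arithmetic automata. As we need no such
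bound, we can allow infinitely many equivalence classes, which removes
all reasoning on congruences and magnitudes. What we believe to be new
is the reduction of inherent weakness to a single ray, and the
self-contained proof that results.

\section{Automata-Theoretic and Logical Background}
\label{sec-background}

This section fixes the terminology, which follows~\cite{BJW}.

\subsection{Automata on Infinite Words}

An automaton over an alphabet $\Sigma$ consists of a finite set $Q$ of
states, an initial state, transitions labeled by symbols of $\Sigma$,
and a set $F\subseteq Q$. It is \emph{deterministic} if each state has
at most one outgoing transition for each symbol. It accepts an infinite
word if this word labels an accepting run from the initial state. For a
\emph{B\"uchi} automaton, the accepting runs are those that visit $F$
infinitely often. For a \emph{co-B\"uchi} automaton, they are those
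that visit $F$ finitely often. A \emph{cycle} is a nonempty closed
path, not necessarily simple, and a \emph{component} is a strongly
connected component of the transition graph.

A B\"uchi automaton is \emph{weak} if each of its components is
contained in $F$ or disjoint from $F$. Every run ends up in a single
component, so a weak automaton is equivalent to the co-B\"uchi
automaton obtained by replacing $F$ with $Q\setminus F$.

A B\"uchi or co-B\"uchi automaton is \emph{inherently weak} if no
reachable component contains both a cycle that meets $F$ and a cycle
that avoids $F$. In that case, a run visits $F$ infinitely often
exactly when the cycles of its last component meet $F$. Acceptance thus
depends only on this component, and an equivalent weak automaton is
obtained by merely redefining $F$.

\subsection{Linear Arithmetic}

The atomic formulas of $\arith$ are $x+y=z$, $x=y$, $x\leq y$ and
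$x\in\Z$, where $x,y,z$ are real variables or integer constants.
Formulas are built from these with $\neg$, $\wedge$ and $\exists$.
Integer variables are expressed by means of the predicate $\Z$. A
subset of $\R^n$ is \emph{definable} if it is the set of solutions of a
formula.

\section{A Geometric Property of Arithmetic Sets}
\label{sec-arith}

We need to know only one thing about definable sets.

\begin{definition}
A set $S\subseteq\R^n$ is \emph{ray-stable} if, for all
$\vec x,\vec d\in\R^n$, there exists $\varepsilon>0$ such that the
points $\vec x+t\vec d$ with $0<t<\varepsilon$ are either all in $S$
or all outside $S$.
\end{definition}

\begin{theorem}
\label{theo-ray}
Every set definable in $\arith$ is ray-stable.
\end{theorem}

For an integer $N\geq1$ and $\vec x,\vec y\in\R^n$, let us write
$\vec x\equiv_N\vec y$ if
\[
\sgn(\vec a\cdot\vec x-k)=\sgn(\vec a\cdot\vec y-k)
\quad\text{for all }\vec a\in\{-N,\dots,N\}^n\text{ and all }k\in\Z,
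\]
where $\sgn$ takes the values $-1$, $0$ and $1$. The coefficients are
bounded, but the constant $k$ is not. The theorem will follow from the
next lemma.

\begin{lemma}
\label{lem-equiv}
For every formula $\varphi(x_1,\dots,x_n)$, there exists $N$ such that
$\varphi(\vec x)\Leftrightarrow\varphi(\vec y)$ whenever
$\vec x\equiv_N\vec y$.
\end{lemma}

\begin{proof}
We use induction on $\varphi$. For atomic formulas, $N=2$ is suitable.
In particular, $x_i\in\Z$ holds exactly when $x_i-k=0$ for some
$k\in\Z$. For a Boolean combination, take the largest of the values
found for its operands.

Let now $\varphi(\vec x)$ be $(\exists t)\,\psi(\vec x,t)$, let $N$ be
suitable for $\psi$, and assume $\vec x\equiv_{2N^2}\vec y$. Call
\emph{threshold} any function
\[
\theta(\vec z)=\frac{k-\vec a\cdot\vec z}{m},
\qquad \vec a\in\{-N,\dots,N\}^n,\quad k\in\Z,\quad m\in\{1,\dots,N\}.
\]
For two thresholds $\theta$ and $\theta'$, the expression
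\[
mm'\bigl(\theta(\vec z)-\theta'(\vec z)\bigr)
=(m\vec a\,'-m'\vec a)\cdot\vec z-(mk'-m'k)
\]
has an integer constant term and integer coefficients of absolute value
at most $2N^2$. It thus has the same sign at $\vec x$ and at $\vec y$.
Hence $\theta(\vec x)\mapsto\theta(\vec y)$ is a well-defined
increasing bijection from the set of threshold values at $\vec x$ to
the set of those at $\vec y$. Each of these sets is a finite union of
two-sided arithmetic progressions, so it cuts $\R$ into consecutive
bounded intervals. By linear interpolation, the bijection extends to an
increasing bijection $h:\R\to\R$.

For every $t\in\R$ and every threshold $\theta$, the numbers
$t-\theta(\vec x)$ and $h(t)-\theta(\vec y)$ have the same sign.
Multiplying them by $m$ gives
\[
\sgn(\vec a\cdot\vec x+mt-k)=\sgn(\vec a\cdot\vec y+m\,h(t)-k)
\]
for $1\leq m\leq N$. This equality extends to $-N\leq m\leq-1$ by
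negating $\vec a$, $m$ and $k$, and it holds for $m=0$ by assumption.
Therefore $(\vec x,t)\equiv_N(\vec y,h(t))$, and so
$\psi(\vec x,t)\Leftrightarrow\psi(\vec y,h(t))$. As $h$ is a
bijection, $\varphi(\vec x)\Leftrightarrow\varphi(\vec y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-ray}]
Take the $N$ given by the lemma for a formula defining the set, and fix
$\vec x$ and $\vec d$. For each $\vec a\in\{-N,\dots,N\}^n$, the affine
function $t\mapsto\vec a\cdot(\vec x+t\vec d)$ is either constant or
stays strictly between two consecutive integers on some interval
$(0,\varepsilon)$. There are finitely many $\vec a$, so one
$\varepsilon$ serves for all of them. The points $\vec x+t\vec d$ with
$0<t<\varepsilon$ are then pairwise $\equiv_N$-equivalent.
\end{proof}

\section{Representing Sets of Real Vectors with Automata}
\label{sec-rva}

We use the representation of~\cite{BBR97,BJW}. Fix a base $r\geq2$ and
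a dimension $n\geq1$. Let $D=\{0,\dots,r-1\}^n$ and
$\Sigma=D\cup\{\star\}$. An \emph{encoding} is a word
\[
e=\vec c_m\cdots\vec c_0\star\vec c_{-1}\vec c_{-2}\cdots
\]
with $m\geq0$, all $\vec c_i\in D$, and a \emph{sign symbol}
$\vec c_m\in\{0,r-1\}^n$. It denotes, in $r$'s complement notation, the
vector
\[
[e]=-\frac{r^m}{r-1}\,\vec c_m+\sum_{i<m}r^i\,\vec c_i .
\]
Repeating the sign symbol does not change $[e]$, and every vector has
an encoding for each large enough $m$.

\begin{definition}
For $S\subseteq\R^n$, let $L(S)$ be the set of all the encodings $e$
with $[e]\in S$. A \emph{Real Vector Automaton} (RVA) representing $S$
is a B\"uchi or co-B\"uchi automaton whose language is $L(S)$.
\end{definition}

The definition in~\cite{BJW} mentions only B\"uchi automata. We include
co-B\"uchi ones because they are what determinization produces.

Let $p$ be a finite prefix of an encoding, long enough to contain
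$\star$. Then $pw$ is an encoding for every $w\in D^\omega$. Inserting
a word $z\in D^*$ after $p$ moves all later digits $|z|$ places to the
right. Since common digits cancel in a difference, we have
\begin{equation}
\label{eq-shift}
[pzw]-[pzw']=r^{-|z|}\bigl([pw]-[pw']\bigr)
\qquad\text{for all }w,w'\in D^\omega .
\end{equation}

\section{Inherently Weak Automata and Rays}
\label{sec-weak}

We now turn two conflicting cycles into a ray.

\begin{theorem}
\label{theo-cycles}
Every deterministic RVA representing a ray-stable set is inherently
weak.
\end{theorem}

\begin{proof}
Let $A$ be a deterministic RVA that represents a set $S$ and is not
inherently weak. Some reachable component contains a cycle avoiding $F$
as well as a state of $F$. A state $q$ of that cycle thus also lies on
a cycle meeting $F$. By repeating these two cycles, we give them the
same length $\ell\geq1$. Looping forever in one of them is accepting,
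and looping in the other is not. Let $u$ be the label of the former and
$v$ that of the latter, both read from $q$, and let $p$ lead from the
initial state to $q$. Since $A$ is deterministic,
\begin{center}
$A$ accepts all words of $p\{u,v\}^*u^\omega$ and no word of
$p\{u,v\}^*v^\omega$.
\end{center}
In particular, $pu^\omega$ and $pvu^\omega$ are encodings, so each
contains exactly one $\star$. The separator therefore occurs in $p$,
and $u,v\in D^\ell$. All the above words are thus encodings.

Let $\vec x=[pu^\omega]$, $\vec d=[pv^\omega]-[pu^\omega]$ and
$\lambda=r^{-\ell}$. We apply~(\ref{eq-shift}) with $w=v^\omega$ and
$w'=u^\omega$, first for $z=u^k$ and then for $z=u^kv$. For all
$k\geq0$, this gives
\begin{align*}
[pu^kv^\omega]&=\vec x+\lambda^k\vec d,\\
[pu^kvu^\omega]&=[pu^kv^\omega]-\lambda^{k+1}\vec d
\;=\;\vec x+(1-\lambda)\lambda^k\vec d.
\end{align*}
As the language of $A$ is $L(S)$, the first vector is outside $S$ and
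the second is in $S$. Both $\lambda^k$ and $(1-\lambda)\lambda^k$ are
positive and tend to $0$, so $S$ is not ray-stable.
\end{proof}

\section{Deciding Linear Arithmetic with Weak Automata}
\label{sec-decide}

Theorems~\ref{theo-ray} and~\ref{theo-cycles} together give the result
of Boigelot, Jodogne and Wolper.

\begin{theorem}
\label{theo-main}
In every base and every dimension, if a set is definable in $\arith$,
then all the deterministic RVA that represent it are inherently weak.
\end{theorem}

No outside result has been used so far. For completeness, we now recall
how the theorem yields the decision procedure of~\cite{BJW}. That
procedure calls two published constructions.
\begin{itemize}
\item[(a)] From a linear equation or inequation with integer
coefficients, one can compute a weak RVA for its set of solutions in
$\R^n$~\cite{BRW98}.
\item[(b)] From a co-B\"uchi automaton with $s$ states, the
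\emph{breakpoint} construction computes an equivalent deterministic
co-B\"uchi automaton with at most $3^s$ states~\cite{MH84}.
\end{itemize}

\begin{corollary}
\label{cor-procedure}
From any formula of $\arith$, one can compute a weak deterministic RVA
for its set of solutions, with \textup{(b)} as the only determinization
procedure.
\end{corollary}

\begin{proof}
A weak RVA for a definable set can always be made deterministic while
remaining weak. Indeed, view it as a co-B\"uchi automaton and
apply~(b). The result is inherently weak by Theorem~\ref{theo-main},
and becomes weak once $F$ is redefined. It is thus enough to build a
weak RVA for each subformula from weak deterministic RVA for its
operands.

Let $x_1,\dots,x_n$ include all the variables of the formula, and
regard each subformula as defining a subset of $\R^n$. The set
$V=\{0,r-1\}^nD^*\star D^\omega$ of all encodings has an obvious weak
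deterministic automaton, and the product of two weak automata is a weak
automaton for the intersection of their languages. The latter fact
handles conjunction. For $x_i\in\Z$, check within $V$ that the $i$-th
component after $\star$ is $0^\omega$ or $(r-1)^\omega$. The other
atoms are covered by~(a). For negation, complete the automaton with a
rejecting sink, exchange $F$ and $Q\setminus F$, and intersect with
$V$.

For $(\exists x_i)\psi$, let $A$ be the RVA for $\psi$. An encoding
$\vec c\,w$ with sign symbol $\vec c$ denotes a solution if and only
if, for some $j\geq1$, the word $\vec c^{\,j}w$ agrees outside the
$i$-th component with a word accepted by $A$. Here the repeated sign
symbol makes room for the integer part of a witness. Accordingly, let
the transitions of $A$ ignore the $i$-th component. Then add a new
initial state, with a transition on each sign symbol $\vec c$ to all
the states reached from the old initial state by some $\vec c^{\,j}$,
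$j\geq1$. Finally, intersect with $V$. Each step preserves weakness.
\end{proof}

The formula is satisfiable exactly when the resulting automaton has a
reachable cycle within $F$. The topological property that is the
starting point of~\cite{BJW} can now be obtained as a consequence.

\begin{corollary}
If $S\subseteq\R^n$ is definable in $\arith$, then $S$ is in $\fsgd$,
that is, both $S$ and its complement are countable unions of closed
sets.
\end{corollary}

\begin{proof}
Take a weak deterministic RVA for $S$. For each finite prefix $p$ of an
encoding, with $\star$ occurring in $p$, let $K_p$ be the set of the
words $w\in D^\omega$ such that the run on $pw$ exists and stays in $F$
after reading $p$. This set is closed in the compact space $D^\omega$,
and $w\mapsto[pw]$ is continuous. By weakness, $S$ is the union of the
countably many compact sets $\{[pw]\mid w\in K_p\}$. The same argument
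applies to $\R^n\setminus S$, which is also definable.
\end{proof}

\section{Conclusions}

The theorem and the algorithm are those of~\cite{BJW}, and only the
justification has changed. It now consists of one induction on formulas
and two applications of the identity~(\ref{eq-shift}). Formulas are not
put in any normal form, no topology on words is involved, and no weak
automaton has to be found before a given automaton is shown to be
inherently weak.

The intermediate results of~\cite{BJW} on arbitrary $\fsgd$ sets are
bypassed rather than reproved, and they keep their own interest. For
instance, $\{r^{-k}\mid k\geq1\}$ has a weak deterministic RVA in base
$r$ without being ray-stable.

On the other hand, our argument uses nothing about Presburger
arithmetic. If $\vec x\equiv_1\vec y$ and one of $x_i,y_i$ is an
integer, then $x_i=y_i$. Lemma~\ref{lem-equiv} and
Theorem~\ref{theo-main} therefore hold, with the same proofs, when
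arbitrary relations on $\Z$ are added as atomic predicates. This agrees
with the known local o-minimality of such expansions~\cite{KTTT12}.

\end{document}
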